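\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand{\bproof}{\noindent\textbf{Proof:~}}
\newcommand{\eproof}{\hfill $\Box$\medskip}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\SE}{\mathsf{SE}}
\newcommand{\NE}{\mathsf{NE}}
\newcommand{\NW}{\mathsf{NW}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Optimal Inner and Outer Rounding of Polygonal Regions\\
on the Integer Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The intersection $P$ of two polygonal regions with integer vertices usually
has some number $k$ of vertices that are not integer points. Devillers and
Guigue showed how to round $P$ from inside and from outside to regions with
integer vertices, with Hausdorff error less than $\sqrt2$. The best bound on
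the size of their outer rounding in terms of $|P|$ and $k$ is $2|P|+3k$.
We prove that both roundings can be done with error at most $\sqrt5/2$ and
with at most $|P|+k$ vertices, and that both bounds are optimal. No smaller
error can be guaranteed with any number of vertices. The $k$ additional
vertices are needed in the outer mode for every fixed error, and in the inner
mode for every fixed error below $\sqrt2$. For regions with arbitrary real
vertices we obtain the same error with $|P|+3k$ vertices, which is again
optimal.

{\bf Keywords:} geometric rounding, lattice polygons, Boolean operations,
Hausdorff distance
\end{abstract}

\section{Introduction}

Exact computation~\cite{yd} makes the decisions of a geometric algorithm
reliable, but it does not limit the length of the coordinates that the
algorithm constructs. When constructions are chained, intermediate results
have to be brought back to a fixed lattice. Interval arithmetic suggests
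doing this twice, with one lattice object contained in the exact result and
another one containing it.

Devillers and Guigue~\cite{dg} introduced such \emph{inner} and \emph{outer}
roundings for the intersection $P$ of two lattice polygonal regions. Two
quantities measure their quality: the Hausdorff error and the number of
vertices. Both accumulate along a chain of operations, so one would like to
know their best possible values. This paper determines them. In the table,
$k$ is the number of non-lattice vertices of $P$. The parameter $h$ counts the
intersections of the edges of $P$ with the sides of the pixels containing these
vertices.

\begin{center}
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{Previous bounds \cite{dg,guigue}}
 & \multicolumn{2}{c}{This paper}\\
 & error & vertices & error & vertices\\ \hline
inner & $\sqrt2$ & $|P|$ & $\sqrt5/2$ & $|P|+k$\\
outer & $\sqrt2$ & $|P|+3k+h$, or $2|P|+3k$ & $\sqrt5/2$ & $|P|+k$
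\end{tabular}
\end{center}

In the outer mode the two quantities reach their optimum together. In the inner
mode the $k$ additional vertices are unavoidable for any improvement of the
constant $\sqrt2$.

The theorems are stated in Section~\ref{s:modes}. Section~\ref{s:constr} gives
the construction, and Section~\ref{s:proofs} proves the upper and lower bounds.
Other set operations and regions with real vertices are treated in
Sections~\ref{s:set} and~\ref{s:general}.

\section{Related Work}

\paragraph*{Rounding without inclusion}
The method of Greene and Yao~\cite{gy}, snap rounding~\cite{gght,gm,hobby} and
shortest path rounding~\cite{mil} replace the segments of an arrangement by
nearby lattice chains. A chain may lie on either side of its segment, so the
faces satisfy no inclusion. Bouts et al.~\cite{bouts} approximate a simple
polygon by a simple union of pixels at constant Hausdorff distance. The size
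of such an approximation depends on the lengths of the edges.

\paragraph*{Rounding with inclusion}
The inner mode of~\cite{dg} sends each non-lattice vertex to its nearest
visible lattice point. The outer mode adds to $P$ the pixel around each such
vertex and applies the inner mode to the complement. Every edge passing through
one of these pixels creates new vertices, which accounts for the term $h$. The
bound $2|P|+3k$ is reported in~\cite{dg} from Guigue's thesis~\cite{guigue}. We
know of no later improvement of these bounds.

\paragraph*{Techniques}
From~\cite{dg} we take the plan of first covering the non-lattice vertices and
then rounding the complement from inside. Pulling a boundary taut around fixed
posts is an idea of~\cite{gy,mil,dg}, and the hull of Section~\ref{s:hull} is a
variant of the classical relative convex hull~\cite{sch,wr}. Our contribution
is the choice of the parts to be covered, the count of their corners by a
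turning argument, and the selection of the corners to keep.

\section{Notations and preliminaries}

A \emph{polygonal region} is a subset of the plane that is the closure of its
interior and whose boundary is a finite union of segments. It may be
disconnected and have holes. Set operations are regularized; in particular
$P^C$ is the closure of the complement of $P$. We write $P^o$ for the interior
and $|P|$ for the number of distinct vertices. A \emph{lattice region} has all
its vertices in $\mathbb Z^2$. Any number of edges may meet at a lattice
vertex, and we assume that exactly two meet at a non-lattice vertex. When a
bounded region is needed, we clip by a large lattice square and undo the
clipping at the end.

Throughout, $A$ and $B$ are lattice regions. If $P$ results from a set
operation on them, each vertex of $A$ or $B$ on $\partial P$ counts as a vertex
of $P$, even when the angle there is flat. The non-lattice vertices of
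$A\cap B$ are exactly the non-lattice crossings of an edge of $A$ with an edge
of $B$, and they are convex.

An \emph{outer rounding} of $P$ is a lattice region $Q\supseteq P$, and its
\emph{error} is the Euclidean Hausdorff distance $d_H(Q,P)$. An \emph{inner
rounding} is a lattice region $Q\subseteq P$, possibly empty, and its error is
$d_H(Q^C,P^C)$. These are the measures used in~\cite{dg}. Complementation
exchanges the two modes.

The \emph{grid} is the union of the lines $x\in\mathbb Z$ and $y\in\mathbb Z$,
and the \emph{pixels} are the open squares it bounds. The corners of the pixel
under discussion are called $\SW,\SE,\NE,\NW$. An edge is \emph{oblique} if it
is parallel to neither axis. It is then \emph{increasing} or \emph{decreasing},
according to the sign of its slope. The \emph{outer side} of an edge of $P$ is
the side on which $P^C$ lies.

Put $r=\sqrt5/2$, and let $N(X)$ be the set of points at distance at most $r$
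from $X$. This set is convex if $X$ is convex. A pixel is \emph{covered} if it
lies in $N(P)$. We divide each pixel into four closed \emph{quarters} of side
$1/2$.

\begin{lemma}\label{l:quarter}
If $v$ lies in a quarter, then $N(v)$ contains the three quarters other than
the opposite one. Hence, if $P$ meets a pixel that is not covered, the part of
$P$ in this pixel meets only one quarter. A diagonal then splits the pixel into
a half contained in $N(P)$ and a half whose interior misses $P$.
\end{lemma}
\bproof
Two adjacent quarters form a rectangle of diameter $r$. Points in two different
quarters therefore cover all four.
\eproof

The next observation allows us to assume general position.

\begin{observation}\label{o:limit}
Let $d_H(P_i,P)\to0$, the boundaries staying in a bounded set, and let
$\rho_i\to\rho$. Suppose that $P_i$ has an outer rounding $Q_i$ of error at most
$\rho_i$, on a grid whose lines are displaced by amounts tending to $0$. Then
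$P$ has an outer rounding of error at most $\rho$ whose vertices are limits of
vertices of the $Q_i$ along one subsequence.
\end{observation}
\bproof
Triangulate each $Q_i$ using its vertices. There are finitely many
possibilities, so along a subsequence the triangles use the same grid nodes.
Their limits have disjoint interiors. Hence the union $Q$ of the non-degenerate
limits has no vertices other than those of the triangles. It lies within
$\rho$ of $P$. It contains $P$ minus finitely many segments, and therefore
contains $P$.
\eproof

\section{Rounding Modes}\label{s:modes}

In this section $P=A\cap B$, and $k$ is the number of its non-lattice vertices.
The proofs are given in Section~\ref{s:proofs}.

\subsection{Inner Mode}

We keep the lattice vertices of $P$, choose at most $2k$ further lattice points
in $P$, and take the union of the triangles that these points span inside $P$.

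\begin{theorem}\label{t:inner}
There is a region $\underline P$ such that:\\
1) $\underline P$ is a lattice region,\\
2) $\underline P\subseteq P$,\\
3) $d_H(\underline P^C,P^C)\le\sqrt5/2$,\\
4) $|\underline P|\le|P|+k$,\\
5) every reflex vertex of $\underline P$ is a reflex vertex of $P$.
\end{theorem}

\subsection{Outer Mode}

The grid cuts the complement of $P$ into pieces. We fill the pieces that touch
a non-lattice vertex, and let the filling run through every passage between two
pixels that does not reach a lattice point. Of the lattice points reached we
keep at most $2k$, and we pull the boundary taut around them.

\begin{theorem}\label{t:outer}
There is a region $\overline P$ such that:\\
1) $\overline P$ is a lattice region,\\
2) $\overline P\supseteq P$,\\
3) $d_H(\overline P,P)\le\sqrt5/2$,\\
4) $|\overline P|\le|P|+k$.
\end{theorem}

If $P$ is convex, both roundings can be taken convex, since passing to the
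convex hull preserves all the listed properties.

\subsection{Optimality}

\begin{theorem}\label{t:lower}
Fix $\rho>0$ and consider roundings of error at most $\rho$.\\
1) If $\rho<\sqrt5/2$, then in each mode some intersection of two lattice
triangles has no such rounding.\\
2) If $\rho<\sqrt2$, then in each mode there are intersections, with $k=|P|$
arbitrarily large, for which every such rounding has at least $|P|+k$
vertices.\\
3) For every $\rho$ there are intersections, with $k=|P|/3$ arbitrarily large,
for which every such outer rounding has at least $|P|+k$ vertices.
\end{theorem}

\section{The Construction}\label{s:constr}

\subsection{The Relative Hull}\label{s:hull}

Let $R$ be a bounded polygonal region and $S$ a finite set of points, called
\emph{posts}. Assume that $R$ is locally convex at each of its points that is
not a post. Let $R_S$ be the union of the non-degenerate triangles that have
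their vertices in $S$ and are contained in $R$.

A \emph{cap} is a component of $H\cap R^o$, for an open half-plane $H$, whose
closure contains no post. A cap has no reflex angle, so it is convex. Its
boundary consists of a connected part of $\partial R\setminus S$ and at most
one segment of $\partial H$.

\begin{lemma}\label{l:hull}
The vertices of $R_S$ are posts, and its reflex vertices are reflex vertices
of $R$. Outside finitely many lines, every point of $R\setminus R_S$ lies in a
cap.
\end{lemma}
\bproof
Say that $x\in R^o$ \emph{sees} a post $a\ne x$ if $[x,a]\subseteq R$ and there
is no post strictly between $x$ and $a$. By local convexity,
$[x,a)\subseteq R^o$. We claim:
\begin{quote}
$(*)$ If every open half-plane bounded by a line through $x$ contains a post
seen by $x$, then $x$ is interior to $R_S$.
\end{quote}
Two seen posts $a,b$ that are consecutive around $x$ make an angle less than
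$\pi$. Suppose the open triangle $xab$ meets the complement of $R$. In the
closure of this intersection take an extreme point farthest from the line $ab$.
It lies in the open triangle, and $R$ is not locally convex there. So it is a
post, and it is joined to $x$ by a segment in $R$. This contradicts the choice
of $a$ and $b$. Thus the seen posts span a star-shaped polygon around $x$
inside $R$, and triangulating it proves $(*)$.

Suppose $R_S$ has an angle greater than $\pi$ at a vertex $x$. Every open
half-plane at $x$ meets one of the triangles containing $x$, so it contains a
vertex of that triangle. By $(*)$, $x\notin R^o$. Hence $x$ is a reflex vertex
of $R$, and so a post. A vertex of $R_S$ that is not a post would be a crossing
of sides of two triangles. It would be reflex, so there is none.

Finally, let $x\in R^o\setminus R_S$ lie on no line through two posts. By $(*)$
there is an open half-plane $H\ni x$ whose closure contains no post seen by
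$x$. Let $\Omega$ be the component of $H\cap R^o$ containing $x$. Shortest
paths in the closure of $\Omega$ bend only at posts. If this closure contained
posts, $x$ would see the nearest one. So $\Omega$ is a cap.
\eproof

\subsection{The Grid Decomposition}

Let $P$ be any polygonal region in \emph{general position}: no non-lattice
vertex lies on the grid, and the edges at such vertices are oblique. A convex
vertex of $P$ lying off the grid is called a \emph{tip}.

Remove $P$ from the plane. The components of what remains of the pixels are the
\emph{pieces}. A \emph{gate} is a component of what remains of the grid whose
closure contains no lattice point; it is an open segment. Gluing the pieces
along the gates gives the \emph{faces}. Each non-lattice vertex of $P$ lies on
the boundary of exactly one face, and such a face is \emph{hot}. The reflex
angles of a face are exactly at its tips.

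Walk along the boundary of a face $Z$, keeping $Z$ on the left. A \emph{door}
is a maximal part of the walk that lies on the grid and is not a single
non-lattice point. No gate ends at a lattice point, so a door $D$ runs
counterclockwise along the boundary of one pixel. Its lattice points are its
\emph{corners}. We write $j(D)$ for their number, so $j(D)\le4$. The two ends
of $D$ are its \emph{feet}. When a foot coincides with a corner, we regard them
as joined by a grid segment of length zero. The parts of the walk between the
doors are the \emph{walls} of $Z$, and they run along oblique edges of $P$.
Likewise, the walls of a piece are the parts of its boundary between its doors
and gates.

We measure a turn of the walk by the number of axis directions that its heading
sweeps. Let $t(D)$ be this number from the edge before $D$ to the edge after
$D$. All these turns are to the left, so
\begin{equation}\label{e:door}
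t(D)\ge j(D)+1 .
\end{equation}
The only exception is a door with no feet, which is the whole boundary of a
pixel and has $t=j=4$. A hot face with such a door has a hole.

At a tip $v$ the walk turns right through $s(v)\in\{0,1,2\}$ axis directions.
Each of $t(D)$ and $s(v)$ is even exactly when the two edges concerned have
slopes of the same sign. We call $v$ \emph{sharp} if $s(v)=2$, that is, if its
two edges leave $v$ into the same quadrant. The outer boundary of $Z$ makes one
full left turn, and the boundary of each hole one full right turn. If $Z$ has
$m$ holes, this gives
\begin{equation}\label{e:turn}
\sum_D t(D)\le 4-4m+\sum_v s(v),
\end{equation}
with equality if all non-lattice vertices of $P$ on $\partial Z$ are tips.

\subsection{Trimming the Hot Faces}

A \emph{cut} of a hot face $Z$ is a segment in its closure that joins a corner
to another corner or to a foot. We \emph{release} the part of $Z$ on one side
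of the cut, and thereby \emph{drop} some corners. What remains after all cuts
is the trimmed face $Z^*$, taken closed. Our cuts will release nothing near a
non-lattice vertex of $P$, except that one cut may pass straight through it.

For example, suppose that three consecutive corners of a door span a
half-pixel whose interior misses $P$. The \emph{diagonal cut} releases this
half and drops the middle corner. In every piece of a hot face we make this
cut whenever the piece contains the free half of a pixel that is not covered.
By Lemma~\ref{l:quarter}, these \emph{compulsory} cuts ensure
$Z^*\subseteq N(P)$.

\begin{lemma}\label{l:count}
A hot face with $c$ tips can be trimmed by diagonal cuts so that at most $2c+2$
corners remain. If it has a hole, it has at most $2c$ corners.
\end{lemma}
\bproof
The second assertion follows from (\ref{e:turn}). A face with no hole and $d$
doors has at most $2c+4-d$ corners by (\ref{e:door}) and (\ref{e:turn}). It also
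has at most $4d$ corners. The only case left is $c=0$ and $d=1$, with three
corners. The face is then convex, and the diagonal cut applies.
\eproof

Take as posts the lattice vertices of $P$ and the remaining corners of the hot
faces, and put
\[
R=\Bigl(P\cup\bigcup_{Z\ \mathrm{hot}}Z^*\Bigr)^C .
\]
Apart from walls, the boundary of $Z^*$ consists of segments between two posts
and of \emph{spokes}, which join a post to a non-lattice foot. A spoke with its
foot on the edge $e$ is \emph{near} if its post lies in $N(e)$ and is a corner
of the pixel of the door to which the foot belongs. The first and last segments
of a door have length less than $1$, so as spokes they are near.

\begin{lemma}\label{l:stretch}
The region $R$ is locally convex except at posts. The posts divide $\partial R$
into \emph{stretches}. Each stretch is a segment or a path $azz'a'$, where
$zz'$ lies on an oblique edge of $P$ and each of $az$, $a'z'$ is a spoke or is
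reduced to a post.
\end{lemma}
\bproof
A non-lattice vertex of $P$ is outside $R$, unless a cut passes through it, in
which case $R$ is locally a half-plane. A lattice point that is not a post lies
in no $Z^*$ and is not a vertex of $P$. So a vertex of $R$ that is not a post
is the foot of a spoke, in the relative interior of an oblique edge $e$. There
$R$ is what remains of a half-plane after removing one or two sectors adjacent
to $e$, which is convex. Following $e$ along $\partial R$, we cannot turn at a
non-lattice end of $e$, so we meet a post or a spoke first.
\eproof

Thus Lemma~\ref{l:hull} applies, and each cap lies in the convex hull of a
stretch $azz'a'$. The region $Q=(R_S)^C$ is an outer rounding of $P$ whose
vertices are posts. Moreover,
\begin{equation}\label{e:crit}
\text{if all caps lie in $N(P)$, then $Q\subseteq N(P)$.}
\end{equation}

\begin{proposition}\label{p:general}
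Let $P$ be any polygonal region, with $k_c$ convex and $k_r$ reflex non-lattice
vertices. It has an outer rounding of error at most $r$ with at most
$4k_c+2k_r$ vertices other than lattice vertices of $P$.
\end{proposition}
\bproof
By Observation~\ref{o:limit} we may move the non-lattice vertices into general
position. Trim the hot faces as in Lemma~\ref{l:count}. A hot face with $c$
tips and $c'$ other non-lattice vertices of $P$ has $c+c'\ge1$, so it keeps at
most $2c+2\le4c+2c'$ corners. All spokes are near. Hence a stretch along $e$
lies in the convex set $N(e)$, and so do its caps. Now apply (\ref{e:crit}).
\eproof

\section{Proofs of Properties}\label{s:proofs}

\subsection{Inner Intersection}

The non-lattice vertices of $(A\cap B)^C$ are all reflex.
Proposition~\ref{p:general} therefore gives an inner rounding $Q$ of
$P=A\cap B$, of error at most $r$, with at most $2k$ vertices other than lattice
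vertices of $P$. Let $S$ consist of the vertices of $Q$ and the lattice vertices
of $P$, so that $|S|\le|P|+k$. Put $\underline P=P_S$. Triangulating $Q$ shows
that $Q\subseteq\underline P\subseteq P$, which gives properties 2) and 3).
Lemma~\ref{l:hull} gives 1), 4) and 5). This proves Theorem~\ref{t:inner}.

\subsection{Outer Intersection}

For $P=A\cap B$, Proposition~\ref{p:general} gives $|P|+3k$ vertices. To reach
$|P|+k$ we must remove the term $+2$ from Lemma~\ref{l:count}. We use the fact
that the edges of $P$ extend to lattice segments.

\paragraph*{General position}
Fix $\rho>r$. In this subsection $N$ denotes the neighbourhood of radius $\rho$.
Split the edges of $A$ and $B$ at the vertices of both regions and at the
crossings that are lattice points. Then displace each grid line by a small
generic amount, moving the vertices of $A$ and $B$ with the grid. The overlay
of $A$ and $B$ keeps its combinatorial structure. Now no oblique edge has a
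lattice point in its relative interior, and no two oblique edges cross on the
grid. By Observation~\ref{o:limit} it suffices to obtain error $\rho$ in this
situation.

For small displacements Lemma~\ref{l:quarter} holds with radius $\rho$. We
continue to write coordinates as for the uniform grid. The only other
computation affected is in Lemma~\ref{l:safe}, and it has a positive margin that
does not depend on the displacement. A corner that coincides with a foot is now
a vertex of $P$. It costs nothing, so we may count it as dropped.

A crossing $v$ on an axis-parallel edge remains on the grid. To handle it, we do
not count as a gate any segment lying on an edge of $A$ or $B$. Then $v$ is a
foot of exactly one face, which we declare hot. This face may have doors without
corners, but they satisfy (\ref{e:door}). So Lemma~\ref{l:count} leaves it at
most $2c+2$ corners, which is two for each tip and two for $v$. Near $v$, the
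region $P$ and the trimmed face fill one side of the axis-parallel edge. Hence
$v$ is not a vertex of $R$, and Lemma~\ref{l:stretch} still holds.

Call the other hot faces \emph{ordinary}. We shall trim an ordinary face with
$c$ tips to at most $2c$ corners.

\paragraph*{Three more kinds of spokes}
Besides near spokes we use the following ones. They are described up to the
symmetries of the grid, a reflection being accompanied by reversal of the walk.

\begin{description}
\item[Forward.] An increasing edge $e$, with outer side above, enters a covered
pixel at its foot $z$, heading north-east. The corner $\NE$ is on or above the
line of $e$, and the spoke joins $z$ to $\NE$.

\item[Row.] An increasing edge $g$ of $P$, with outer side above, has its foot
$z$ on the right side of a covered pixel. To the right of $z$, it ends inside
the open horizontal strip that contains this pixel. The spoke joins $z$ to
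$\NW$.

\item[Corridor.] The walk passes, in this order, a door $D$ whose last corner
$p$ is the $\NE$ corner of its pixel, a straight wall $g$ heading south-west, a
door with a single corner $q$, and an edge $e$ heading north-east from its foot
$z$ to a tip. The extension of $e$ beyond the tip stays in $Z$ until it reaches
$D$ on the closed right side of the pixel. The spoke is $zp$.
\end{description}

In the last situation the extension cuts off a part of $Z$ that has no reflex
angle. So $zp$ is a cut. It releases a convex polygon $Y$ bordering $g$, and it
drops $q$. We call this a \emph{corridor cut}. We use it only when $Y$ avoids
the parts released by other cuts, so $Y\subseteq N(P)$.

\begin{lemma}\label{l:safe}
If every spoke is a near, forward, row or corridor spoke, then every cap lies
in $N(P)$.
\end{lemma}
\bproof
Let $\Omega$ be a cap of a stretch $azz'a'$.

\emph{Row spokes.} Suppose $az$ is a row spoke on $g$, in the pixel $\kappa$.
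The foot $z'$ lies in the same open strip, on the left side of a pixel
$\kappa'$. So $a'z'$ is not a corridor spoke, whose foot would be on a
horizontal grid line. Hence $a'$ is a corner of $\kappa'$, and $\Omega$ lies in
the rectangle of pixels from $\kappa$ to $\kappa'$. The pixel $\kappa$ is
covered. So are those in between, because $g$ crosses them from left to right.
If $\kappa'$ is not covered, then $a'z'$ is near. In that case
$\Omega\cap\kappa'$ lies in the convex hull of $a'$ and the left side of
$\kappa'$, which is contained in $N(g)$.

Now suppose that neither spoke is a row spoke. Normalize so that the edge $e$ is
increasing, with outer side above, and $az$ is at the north-east end of the
stretch. Let $e^-$ be the ray obtained by prolonging $e$ to the south-west, and
$e^+$ the ray obtained by prolonging it to the north-east. Since
$N(e)=N(e^-)\cap N(e^+)$, by symmetry it suffices to prove
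\[
\Omega\subseteq N(P)\cup N(e^-).
\]
For every kind of spoke at the other end, $a'$ lies in $N(e^-)$ and is a corner
of a pixel that $e^-$ meets south-west of $z$. If $a\in N(e)$ we are done by
convexity, so assume $a\notin N(e)$.

\emph{Forward spokes.} By Lemma~\ref{l:quarter}, $z$ is in the south-west
quarter. So the left and bottom sides of the pixel lie in $N(e)$. The triangle
$zz'a'$ lies in $N(e^-)$ and weakly south-west of $a$. A segment from $a$ to
this triangle can leave the covered pixel only through the left or bottom side,
and from there on it is in $N(e^-)$.

\emph{Corridor spokes.} Here $a=p$. Put $q=(0,0)$ and $z=(x_0,0)$, and let
$w=(0,y_0)$ be the foot of $g$ next to $q$, so $0\le x_0,y_0<1$. Let $\sigma>0$
be the slope of $e$, and let
\[
\phi(x,y)=y-\sigma(x-x_0)
\]
be the height above its line. Then $0\le\phi(p)\le1$ and
$0\le\phi(a')\le1+\sigma$. The path $zz'a'$ lies in $y\le0$. Put
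$\theta=\sqrt{\rho^2-1}>1/2$.

Suppose that $u=(\xi,\eta)\in\Omega$ lies outside $N(P)\cup N(e^-)$. The whole
stretch is within $\rho$ of the line of $e$, so $u$ projects onto this line
beyond $z$. That is,
\begin{equation}\label{e:proj}
\sigma\eta>x_0-\xi .
\end{equation}
Together with $\phi(u)\ge0$ this gives $\eta>0$.

Let $\lambda$ be the line that cuts off $\Omega$. The part of $\Omega$ above the
$x$-axis is a triangle. Its vertices are $z$, a point $p_1$ of $\lambda$ on the
spoke $zp$, and the point $b$ of $\lambda$ on the $x$-axis. Within the open
positive quadrant this triangle cannot leave $Y$, since it avoids $g$ and stays
lower than $p$. As $Y\subseteq N(P)$, we get $\xi<0$. It follows that $\lambda$
is increasing and meets the $y$-axis on the segment $qw$, so $\eta<y_0<1$. Since
$|u-w|>\rho$, we get $\xi<-\theta$.

The point $b$ projects onto $e^-$, so $b\in N(e^-)$. If $x_0\le\theta$, then
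$qw\subseteq N(z)$ and hence $u\in N(e^-)$. So $x_0>\theta$, and (\ref{e:proj})
gives $\sigma>\sigma\eta>2\theta$. Therefore
\[
\phi(u)>\sigma(x_0+\theta)>\max(1,\sigma x_0).
\]
Among the vertices of the stretch only $a'$ can have so large a value of $\phi$.
As $a'$ lies in $y\le0$, its abscissa is at most $-1$. For the same reason
$\lambda$ meets the spoke $z'a'$ at a point where $\phi>\phi(p_1)$. Thus
$\lambda$ passes below $a'$, and $\phi$ increases leftwards along $\lambda$.

Let $\psi(x)$ be the value of $\phi$ at the point of $\lambda$ with abscissa
$x$. We have shown
\[
\psi(-1)\le1+\sigma,\qquad \psi(0)\le1+\sigma x_0,\qquad
\psi(-\tfrac12)\ge\eta+\sigma(x_0+\tfrac12).
\]
Since $\psi$ is affine, $2\eta+\sigma x_0\le2$. But
$2\eta+\sigma x_0\ge2\sqrt{2x_0\sigma\eta}>4\theta>2$, a contradiction.
\eproof

\paragraph*{Lattice segments in a pixel}

\begin{lemma}\label{l:sign}
a) The edges of $A$ that meet a given pixel have slopes of the same sign, and so
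do those of $B$. Hence $s(v)$ has the same parity for all tips $v$ in the
pixel.\\
b) Two consecutive crossings on an edge of $A$ or $B$ that lie in the same pixel
are tips of the same piece, and they satisfy $s(v)+s(v')\le2$.
\end{lemma}
\bproof
a) An increasing lattice segment that meets $(0,1)^2$ has one end in
$\{x\le0,\,y\le0\}$ and the other in $\{x\ge1,\,y\ge1\}$. A decreasing line
through the pixel strictly separates these two sets. The same holds with the
signs exchanged. So two segments of opposite signs cross, which two edges of $A$
cannot do.

b) Say the edge belongs to $A$. A thin strip along $vv'$ lies outside $A$, so
the two tips belong to one piece. Suppose both are sharp. Then the edges of $B$
through $v$ and $v'$ enter the bounding box of $vv'$ on the same side of its
diagonal $vv'$, and they cross there. This is impossible, and the parity in a)
gives the inequality.
\eproof

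\paragraph*{Two corners for each tip}

\begin{lemma}\label{l:two}
An ordinary face $Z$ with $c$ tips can be trimmed, using the spokes of
Lemma~\ref{l:safe}, so that at most $2c$ corners remain.
\end{lemma}
\bproof
By Lemma~\ref{l:count} we may assume that $Z$ has no hole. Let $d$ be the number
of its doors, and put $\delta=\sum_v(2-s(v))$. Then
\begin{equation}\label{e:exact}
\sum_D t(D)=2c+4-\delta,\qquad
\sum_D j(D)\le\sum_D\bigl(t(D)-1\bigr)=2c+4-d-\delta .
\end{equation}
So we may assume $d+\delta\le3$.

The pieces and gates of $Z$ form a tree. A piece bounded by one gate and one
wall would have a convex angle at a vertex of that wall farthest from the line
of the gate. This is impossible, so there is a door beyond every gate.

\medskip\noindent\emph{One door.}
If $d=1$, then $Z$ is a single piece with at most four corners, and only $c=1$
needs attention. Then $Z$ is a pixel minus a convex wedge $W$, with apex $v$ and
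edges $e,f$. Let $W'$ be the opposite closed wedge. By Lemma~\ref{l:quarter},
some half-pixel $T\subseteq N(v)$ contains $v$.

If a vertex of $T$ lies in $W'$, call it both $a$ and $b$. Otherwise take a side
$ab$ of $T$ that meets $W'$. It has one end in each of the two open sectors
between $W$ and $W'$. In both cases we may name the points so that $a$ is on the
closed outer side of $e$, and $b$ on that of $f$. Let $z_e,z_f$ be the feet, and
let $Z^*$ be the union of the triangles $z_eva$, $vab$ and $z_fvb$. It lies in
$N(P)$, has at most two corners, and has near spokes.

\medskip\noindent\emph{Structure of the remaining faces.}
Now $(d,\delta)$ is $(3,0)$, $(2,0)$ or $(2,1)$. We use four facts.

\smallskip
(F1) \emph{Each wall of a piece is a chord of the pixel or a \emph{spike}, that
is, two segments meeting at a tip. The chords supporting a wall are crossed in
the pixel only at its tip.} Indeed, two crossings on such a chord would give
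$\delta\ge2$ by Lemma~\ref{l:sign}b.

\smallskip
(F2) \emph{Each piece has two walls, except for one piece with three walls when
$d=3$. No piece has two doors with three or more corners each.} The first
statement follows from the tree structure. Two doors as in the second would
cover the boundary of the pixel. The piece would then be all of $Z$, and it
would have a spike joining two opposite corners. The tip of such a spike has
$s=0$, contrary to $\delta\le1$.

\smallskip
(F3) \emph{If $\delta=0$, every $t(D)$ is even.} Suppose first that the edges at
the two ends of a gate have opposite signs. On one side of the gate they
converge within a single row or column of pixels. Following them, we reach a tip
of $Z$ in a pixel that both meet. By Lemma~\ref{l:sign}a this tip has $s=1$,
which is excluded. So the signs agree at each gate.

Now consider the piece of $D$. If it has a tip, all edges in the pixel have the
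same sign. If it has none, it is convex and has a gate. Its total turn is $4$,
with at least $2$ at each door and at least $1$ at each gate. So $D$ is its only
door, and its walls are linked by gates and have the same sign.

\smallskip
(F4) \emph{The extension of an edge beyond a tip stays in $Z$ until it reaches a
door or another tip.} Indeed, it is part of an edge of $A$ or $B$, which cannot
end in $Z$ and can meet a wall only at a crossing.

\medskip\noindent\emph{Doors with $t\ge4$.}
We show that such a door can be left with at most $t-2$ corners, apart from one
exception. Since $j\le4$, only $(j,t)=(4,5)$ and $(j,t)=(3,4)$ need attention.

If $j=4$, all walls of the piece have both ends on one side of the pixel. So
they are spikes, and there are at least two. Their tips have equal parity and
$\delta\le1$, so they are sharp. All edges in the pixel then have the same sign,
and $t$ is even. This excludes $(4,5)$.

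Let $(j,t)=(3,4)$, with corners $\SW,\SE,\NE$. The first foot is on the left
side, on an edge $f$. The last foot is on the top side, on an edge $g$. Both
edges are increasing, and all walls of the piece have their ends on the left and
top sides. From now on, ``the diagonal'' joins $\SW$ to $\NE$.

If no tip of the piece is strictly below the diagonal, the diagonal cut drops
$\SE$. This is always the case if the pixel is not covered.

If the tip of $f$ is strictly below the diagonal, then the chord of $f$ ends on
the right side, and by (F1) no wall lies below this chord. We cut from the foot
of $f$ to $\SE$ and drop $\SW$. The new spoke is near, because the tip is within
distance $1$ of $\SE$. We call this a \emph{side cut}. The case of the tip of
$g$ is symmetric.

In the only remaining case the piece has a third wall, not adjacent to the door,
whose tip is strictly below the diagonal. We then call the door
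\emph{exceptional}. By (F2) this requires $d=3$, and at most one door is
exceptional.

\medskip\noindent\emph{Case $d=3$, $\delta=0$.}
We must gain one corner over (\ref{e:exact}). We are done if some door with
$t\ge4$ is not exceptional. Otherwise, by (F3), the values of $t$ are $(2,2,2)$
or $(2,2,4)$.

For $(2,2,2)$ we have $c=1$. Normalize so that the walk reaches the tip along
$e$, heading north-east, and leaves along $f$, heading south-west. It then
passes three doors with one corner each, separated by straight walls. These
corners are of types $\SW$, $\NE$, $\SW$ in their pixels. The extensions of $e$
and $f$ head north-east, so by (F4) both reach the middle door. If that of $e$
reaches the right side, we make a corridor cut for $e$. Otherwise it reaches the
top side, and so does that of $f$, which lies above it. We then make the
reflected corridor cut for $f$.

For $(2,2,4)$ we have $c=2$, and the door with $t=4$ is exceptional. Use the
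notation above. The third wall is a sharp spike, and by symmetry both its ends
are on the left side. Its chords then end on the right side. The wall of $f$
lies below them, so it is a spike too, and there are no further tips. The walk
therefore follows $g$, a door with $t=2$, and the upper edge $e$ of the third
wall up to its tip. The extension of $e$ reaches the right side, and we make a
corridor cut.

\medskip\noindent\emph{Case $d=2$, $\delta=0$.}
If both doors have $t\ge4$, each gains a corner and we are done. Otherwise one
door has $t=2$ and a single corner $q$. The other door $D$ has $t=2c+2$, and we
must leave it at most $2c-1$ corners or else drop $q$ and leave it $2c$. This is
automatic for $c\ge3$.

Let $c=2$ and $j(D)=4$. We may assume that the pixel is covered, since otherwise
the compulsory cut drops a corner. As shown above, the piece has two sharp
spikes. Normalize so that they are increasing and have their ends on the left
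side. If the upper tip is strictly below the diagonal, then $\NE$ is above the
chord of the uppermost edge, and no wall is above this chord. A forward spoke
from the foot of this edge to $\NE$ drops $\NW$. If only the lower tip is
strictly below the diagonal, we make a side cut. If neither is, we make the
diagonal cut.

Let $c=1$. Normalize so that the walk follows $e$ north-east to the tip $v$,
then $f$ south-west, then $D$, then a straight wall $g$ south-west, and then the
door of $q$. The corners of $D$ are $\SE$, possibly preceded by $\SW$ and
possibly followed by $\NE$. Since $t(D)=4$ and the piece of $D$ has another door
or gate, this piece is not convex. So it has $v$ as a tip, and $g$ is a chord
above the chords of $e$ and $f$. There are three possibilities.

\begin{itemize}
\item \emph{$\NE$ is not a corner of $D$.} We may assume that $\SW$ is one. Then
$g$ runs from the left side to the right side. If $v$ is strictly below the
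diagonal, we make a side cut. Otherwise the segment from the foot of $g$ to
$\SW$ passes below the spike. It is a near spoke, and it drops $\SE$.

\item \emph{$\NE$ is a corner of $D$, on or below the line of $f$.} No wall lies
below this line. We cut from the foot of $f$ to $\NE$, which leaves only $\NE$
and $q$. If the pixel is covered, this is a reflected forward spoke. If not,
then $P$ meets only the north-west quarter, since $g$ is an increasing chord
reaching the top side. The spoke is then near, and the released part contains
the free half of the pixel.

\item \emph{$\NE$ is a corner of $D$, above the line of $f$.} Then the
extensions of $f$ and $e$ both reach the right side, and a corridor cut for $e$
drops $q$. If $j(D)=3$, we also make the diagonal cut or the side cut on $f$, as
above. That cut keeps $\NE$. It passes through or below $v$, while the corridor
cut passes above $v$, and the released parts are disjoint.
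\end{itemize}

\noindent\emph{Case $d=2$, $\delta=1$.}
We must gain one corner, so we may assume that $t\le3$ and $j=t-1$ for both
doors. By (\ref{e:exact}), $c=1$ and the values of $t$ are $2$ and $3$.
Normalize as follows. A straight wall $g$, heading north-east, reaches the door
$D$ on the right side of a pixel $\kappa$. The corners of $D$ are $\NE$ and
$\NW$. From the left side the walk follows $e$ south-east to the tip $v$, then
$f$ south-west to a door with one corner, and then $g$ again. The pixel $\kappa$
is covered, because $P$ meets its left and right sides. By (F4) the extension of
$f$ reaches $D$, on the top side or on the right side.

If it reaches the closed top side, we make the reflected corridor cut for $f$.
Suppose then that it reaches the right side, between the foot of $g$ and $\NE$.
If $\NE\in N(e)$, we cut from the foot of $e$ to $\NE$. This cut lies above the
lines of $e$ and $f$, hence above all walls of the piece. It gives a near spoke
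and drops $\NW$.

If $\NE\notin N(e)$, then $e\cap\kappa$ lies in the south-west quarter, and so
does $f\cap\kappa$. We cut from the foot of $g$ to $\NW$ and drop $\NE$. It
remains to check that this is a row spoke. Say $e$ belongs to $A$. The extension
of $f$ lies outside $A$, while the foot of $g$ lies in $A$. So an edge $e'$ of
$A$ crosses the right side of $\kappa$ between them. By Lemma~\ref{l:sign}a,
$e'$ is decreasing. Thus $e'$ and the lattice segment supporting $g$ cross to
the right of $\kappa$, within the same open horizontal strip. The edge $g$ of
$P$ ends there at the latest.
\eproof

Each non-lattice vertex of $P$ has been assigned to exactly one hot face, and
each hot face keeps at most two corners for each vertex assigned to it. So there
are at most $(|P|-k)+2k$ posts. Lemma~\ref{l:safe} and (\ref{e:crit}) bound the
error by $\rho$. Letting the displacement tend to $0$ and $\rho$ tend to $r$ in
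Observation~\ref{o:limit} proves Theorem~\ref{t:outer}.

\subsection{Lower Bounds}\label{s:lower}

We now prove Theorem~\ref{t:lower}. For parts 2) and 3) one example suffices,
since we can take many copies far apart.

\paragraph*{The error}
Let $M$ be a large integer, and let $B$ be the mirror image of $A$ in the line
$x=1/2$.

For the outer mode, let $A$ have vertices $(0,-1)$, $(M,2M-1)$, $(M,2M)$. Then
$P$ is a quadrilateral that shrinks to $(1/2,0)$ as $M$ grows. An outer rounding
of finite error has a vertex off the line $y=0$, and this vertex is at distance
at least $\sqrt5/2$ from $(1/2,0)$.

For the inner mode, let $A$ have vertices $(-2,0)$, $(2M-1,M)$, $(0,-M)$. Points
of $P$ with $y\ge1$ satisfy $0<x<1$, so every inner rounding lies in $y\le0$.
The distance from $(1/2,0)$ to $P^C$ tends to $\sqrt5/2$. This proves 1).

\paragraph*{The size for errors below $\sqrt2$}
Use the coordinates $X=x+y-1$ and $Y=x-y$, which multiply distances by $\sqrt2$.
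The lattice points are the integer pairs with $X+Y$ odd.

\begin{lemma}\label{l:corner}
Let $0<\beta<2$, and let $M>2$ satisfy $\beta(1+2/M)<2$. Suppose that a lattice
region contains $(\beta,\beta)$ and misses the two sides of $[0,M]^2$ that lie
on the axes. Then it has at least two vertices in $(0,M)^2$.
\end{lemma}
\bproof
The minimum of $X+2Y/M$ over the part of the region in the square is less than
$2$. So it is attained in the open square, at a vertex with $X=1$.
Symmetrically there is a vertex with $Y=1$. The two are distinct, because
$(1,1)$ is not a lattice point.
\eproof

Put $\rho'=\rho\sqrt2<2$. Choose $\alpha>0$ and $\beta$ with
$\alpha+\rho'<\beta<2$ for the inner mode, and with $\rho'<\alpha<\beta<2$ for
the outer mode. Take a large integer $M$. On a bounded set, the line $X=\alpha$
is approximated arbitrarily well by long lattice segments from $X=0$ to $X=2$.
Hence the square $[\alpha,2M-\alpha]^2$ is approximated arbitrarily well by the
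intersection $P$ of two long lattice trapezoids, with $|P|=k=4$.
Lemma~\ref{l:corner} applies to any rounding of error at most $\rho$, at each of
the four corners of $[0,2M]^2$. This gives eight vertices and proves 2).

\paragraph*{The size for any error}
Return to the coordinates $x,y$. Intersect the two triangles with base
$(0,0)(0,1)$ and apexes $(2M,0)$ and $(2M,1)$. The result is the triangle $P$
with the same base and apex $(M,1/2)$, so $|P|=3$ and $k=1$. Let $Q$ be an outer
rounding of error at most $\rho$. Put $\mu=(2\rho+2)/M$, with $M$ so large that
$\mu\rho<1/2$.

For each sign, the function $\mu x\pm(y-1/2)$ attains its maximum over $Q$ at a
vertex, and this maximum is at least $\mu M$. Such a vertex has $x>M/2$ and
$\pm(y-1/2)\ge-\mu\rho$. Since $y$ is an integer, $\pm(y-1/2)\ge1/2$. So $Q$ has
two vertices with $x>M/2$. The same argument with $-\mu x$ and the point
$(0,1/2)$ gives two vertices with $x<M/2$. This proves 3).

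\section{Rounding Set Operations}\label{s:set}

We have $A\setminus B=A\cap B^C$ and $A\cup B=(A^C\cap B^C)^C$. Complementation
preserves the vertices and exchanges the two modes. Theorems~\ref{t:inner}
and~\ref{t:outer} therefore give the following.

\begin{theorem}
Let $U$ be the union or the difference of two lattice regions, with $k$
non-lattice vertices. Then $U$ has an inner and an outer rounding, each of error
at most $\sqrt5/2$ and with at most $|U|+k$ vertices.
\end{theorem}

The same identities carry over parts 1) and 2) of Theorem~\ref{t:lower}, so
these bounds are optimal too.

\section{Rounding General Regions}\label{s:general}

After an operation such as a rotation, the edges of a region no longer extend
to lattice segments. The optimal error is unchanged, but the optimal size is
larger.

\begin{theorem}
Let $P$ be a polygonal region with arbitrary real vertices, having $k_c$ convex
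and $k_r$ reflex non-lattice vertices. There are lattice regions
$\underline P\subseteq P\subseteq\overline P$ such that:\\
1) $d_H(\overline P,P)\le\sqrt5/2$ and $d_H(\underline P^C,P^C)\le\sqrt5/2$,\\
2) $|\overline P|\le|P|+3k_c+k_r$,\\
3) $|\underline P|\le|P|+k_c+3k_r$.\\
None of the coefficients of $k_c$ and $k_r$ can be lowered, even if $\sqrt5/2$
is replaced by a larger constant $\rho<\sqrt2$.
\end{theorem}
\bproof
The upper bounds are Proposition~\ref{p:general} applied to $P$ and to $P^C$.
By complementation it suffices to prove optimality in 2). For the coefficient of
$k_r$, take the complement of the quadrilateral used for the inner mode in
Theorem~\ref{t:lower}, part 2).

For the coefficient of $k_c$, use the coordinates $X,Y$ of
Section~\ref{s:lower}. Fix $\beta$ with $\rho\sqrt2<\beta<2$, then $M$ as in
Lemma~\ref{l:corner}, and then a much larger odd integer $L$. Let $P_0$ be the
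union of two triangles. The first has vertices $(-L,0)$, $(L^2+1,1)$ and
$(0,-L^2)$. The second has vertices $(\pm L,L^2+1)$ and $o$, where $o$ is the
point of the upper edge of the first triangle on the $Y$-axis.

Let $Q$ be an outer rounding of $P_0$ of error at most $\rho$. The region $Q^C$
does not contain $o$, since $o$ would be a non-lattice vertex of it. So $Q^C$
misses $[-M,M]\times\{0\}$ and $\{0\}\times[0,M]$. It contains
$(\pm\beta,\beta)$. Lemma~\ref{l:corner}, applied on both sides of the $Y$-axis,
gives four vertices near $o$.

The five lattice vertices of $P_0$ are far from $o$ and from each other, and
their angles are at most $\pi/2+o(1)$. Maximizing over $Q$, locally, the linear
function along the outward bisector at each of them gives a vertex of $Q$ within
distance $O(\rho)$. Thus $|Q|\ge9$.

By Observation~\ref{o:limit}, nine vertices are still needed when the apex $o$
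of the second triangle is raised by a sufficiently small amount. The resulting
region has $|P|=6$, $k_c=1$ and $k_r=0$, so 2) is attained by it and by any
union of distant copies.
\eproof

\section{Conclusion}

The smallest error that can be guaranteed for inner or outer rounding in the
plane is $\sqrt5/2$. At this error the worst-case size is $|P|+k$ for the
intersection, union or difference of two lattice regions, and $|P|+3k$ for
general regions. Our results concern the rounded regions themselves, and we have
not analysed the time needed to compute them. It would also be interesting to
find the corresponding bounds for polyhedra, where rounding is already much
harder without the inclusion requirement~\cite{fortune,dll}.

\end{document}
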